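\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PT}{\mathbb{P}(T_S)}
\newcommand{\ms}{\mathscr}
\newcommand{\ptl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cusp}{_{\rm cusp}}
\newcommand{\ev}{{\rm ev}}

\begin{document}
\title[Cuspidal locus in arbitrary genus]{On the cuspidal locus of compact minitwistor spaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which complete families of rational curves of dimension at least three, on an arbitrary smooth projective surface, contain a cuspidal curve. We show that the only exceptions are the families that come from smooth rational curves on a finite covering which is unramified along the curves. It follows that the Einstein-Weyl space of a compact minitwistor space of any genus either has constant curvature, or has a cuspidal divisor along which its Faraday curvature has a double pole. We also show that this divisor, which is irreducible in genus one, can have arbitrarily many components in higher genus.
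\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Hitchin \cite{Hi82}, smooth rational curves with normal bundle $\ms O(2)$ on a complex surface are the points of a 3-dimensional Einstein-Weyl space. For compact surfaces this produces only two geometries: hyperbolic space from the smooth quadric, and Euclidean space from the quadric cone. Honda and Nakata \cite{HN11} found that the curves may be allowed to have nodes, so that every 3-dimensional Severi variety of rational curves is an Einstein-Weyl space. The surface is then called a {\em compact minitwistor space}, and its {\em genus} is the number of nodes. Such surfaces exist in every genus. They arise, for instance, from Joyce's self-dual metrics \cite{HN11} and from hyperelliptic curves \cite{H25}.

A new phenomenon in positive genus is that a node may shrink to a cusp. Honda \cite{H20} identified the minimal minitwistor spaces of genus one with the Segre quartic surfaces. For these, Honda and Minagawa \cite{HM21} proved that the locus of cuspidal curves is empty for two of the sixteen kinds of surfaces and is an irreducible divisor for the others. Their arguments rely on the degree being four and on the list of Segre symbols. In higher genus the surface can contain very negative curves, and the rational curves can degenerate to complicated non-reduced configurations.

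The purpose of this article is to decide when the cuspidal locus is empty, with no assumption on the surface or on the number of nodes. There is one natural obstruction to the existence of cusps. The family may be the image of a family of smooth curves under a covering which is unramified along them, and then no node can shrink. Our main result is that {\em for complete families of rational curves of dimension at least three, this is the only obstruction} (Theorem \ref{thm:main}).

In Section \ref{s:cl}, we see that a non-empty cuspidal locus is a divisor. In the 3-dimensional case we show that {\em the Faraday curvature of the Einstein-Weyl structure has a pole of order exactly two along it} (Theorem \ref{thm:pole}).

In Section \ref{s:ends}, we follow null geodesics to infinity, and prove that {\em for every compact minitwistor space, the ends of a generic null geodesic are of only four types} (Theorem \ref{thm:ends}). We do not list the degenerate curves. We use instead that an infinitesimal deformation of a curve has just two zeros, and that each tree of components attached to a moving component absorbs one of them.

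In Section \ref{s:def}, we show that a null geodesic without cuspidal ends deforms, together with its ends, into whole connected components of the nearby non-null geodesics. In Section \ref{s:conc}, we use this to construct the covering. As a consequence, {\em the cuspidal locus of a compact minitwistor space is empty if and only if the Einstein-Weyl space has constant curvature}. It is equivalent to require only conformal flatness, or only the vanishing of the Faraday curvature (Corollary \ref{cor:EW}).

In Section \ref{s:ex}, we give two series of examples. The first shows that the covering need not be Galois. The second shows that {\em the irreducibility theorem of \cite{HM21} fails in genus four, and the number of components of the cuspidal locus is unbounded} (Theorem \ref{thm:red}).

The divisor of cuspidal curves has been studied from an enumerative viewpoint for the plane \cite{DH88} and for del Pezzo surfaces \cite{BDMP}. Kebekus \cite{Ke02} studied nodes and cusps in compact families of irreducible rational curves, whereas our difficulty lies in the reducible limits. The use of the Stein factorization of a two-point evaluation map, to obtain a covering unramified along the curves, follows Koll\'ar \cite{Kol}. What has to be proved here is that this covering separates the nodes. We do not treat 2-dimensional families, and we do not know whether the cuspidal locus can be reducible for families of dimension greater than three.

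\section{Cuspidal locus}\label{s:cl}
\subsection{Some generalities on families of rational curves}
Let $S$ be a smooth complex projective surface. The maps $f:\CP_1\to S$ which are birational onto their images, taken up to reparameterization, form an open part of the space of stable maps \cite{FP97}. By a {\em complete family} we mean an irreducible component $V$ of this open part. We put $k=\deg f^*K_S^{-1}$, and {\em we always assume $k\ge4$}. We write $C$ for a member of $V$ or for its image. Let $M\subset V$ be the set of immersions. We call
$$V\cusp:=V\setminus M$$
the {\em cuspidal locus}.

We use the following standard facts. First, $\dim V\ge k-1$. Second, if $df$ has $R$ zeros, then the normal sheaf of $f$ modulo torsion is $\ms O(k-2-R)$. Third, if $f$ is a generic point of a subvariety $V'\subset V$, then the natural map
\begin{equation}\label{AC}
T_fV'\longrightarrow H^0\big(\ms O(k-2-R)\big)
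\end{equation}
is injective (\cite{AC81}; see also \cite{DS}). Hence $M$ is non-empty. It is smooth of dimension $k-1$, with $T_fM=H^0(\ms O(k-2))$. Since these sections take arbitrary values on any subscheme of length three, a generic member has only ordinary nodes. So $V$ is birational to a component of a Severi variety.

For a holomorphic family of maps $f$ and a tangent vector $w$ of its parameter space, we put
$$J_w=(\ptl_tf\wedge\ptl_wf)\,dt,$$
where $t$ is a local coordinate on the curve. This is a section of $f^*K_S^{-1}\otimes K_{\CP_1}\simeq\ms O(k-2)$. For an immersion it is the normal variation in the direction $w$.

\begin{proposition}\label{prop:cusp}
Every irreducible component of $V\cusp$ is a divisor in $V$. Its generic member $f$ has exactly one ramification point, which is an ordinary cusp. Moreover $V$ is smooth at $f$, and in suitable coordinates around the cusp the members near $f$ are
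\begin{equation}\label{nf}
x=a+t^2,\qquad y=b+ct+y_2t^2+y_3t^3+\cdots.
\end{equation}
Here $a,b,c$ are part of a coordinate system on $V$ centered at $f$, we have $(y_2,y_3)=(0,1)$ at $f$, and $V\cusp=\{c=0\}$.
\end{proposition}

\begin{proof}
The locus $\{\ptl_tf=0\}$ in the universal curve is defined by two equations and is finite over $V$. So each component $V'$ of $V\cusp$ has dimension at least $k-2$. By \eqref{AC}, we have $R=1$ and $\dim V'=k-2$, and \eqref{AC} is bijective. The bundle $f^*T_S$ is an extension of $\ms O(k-3)$ by $\ms O(3)$, and hence is ample. Therefore $V$ is smooth at $f$, and the 1-jet of $f$ at the ramification point can be deformed arbitrarily. This gives all the assertions except $y_3\ne0$.

Suppose that $y_3$ vanishes identically on $V'$. Then
$$J_w=2t\big(\ptl_wb-y_2\,\ptl_wa+O(t^2)\big)dt\qquad\text{for all }w\in T_fV'.$$
So no section of $\ms O(k-3)$ has a simple zero at $t=0$, which is absurd.
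\end{proof}

\subsection{The Einstein-Weyl structure along the cuspidal locus}
Suppose $k=4$. Then $M$ has an Einstein-Weyl structure $([h],\nabla)$ \cite{Hi82,HN11}. A vector $w$ is null if $J_w$ has a double zero. The curves through a given point of $S$ form a null surface, and $\nabla$ is the torsion-free conformal connection for which these surfaces are totally geodesic. If $\nabla h=\omega\otimes h$, then $F=d\omega$ is independent of the choice of $h$, and is called the {\em Faraday curvature}. Since the construction is algebraic, $F$ is a rational 2-form on $V$.

\begin{theorem}\label{thm:pole}
The form $F$ has a pole of order exactly two along every component of $V\cusp$. If $V\cusp\ne\emptyset$, then $[h]$ is not conformally flat.
\end{theorem}

\begin{proof}
In \eqref{nf}, give weight $1$ to $t$, weight $2$ to $x,a,c$, and weight $3$ to $y,b$. Let $\delta_\lambda$ be the corresponding dilation. As $\lambda\to0$, the pull-back of the family by $\delta_\lambda$ converges locally uniformly to
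\begin{equation}\label{model}
x=a+t^2,\qquad y=b+ct+t^3.
\end{equation}
For this family $J=\big((2\,dc-3\,da)t^2+2\,db\,t-c\,da\big)dt$. Up to a constant, its discriminant is
$$h_0=db^2+c\,da\,(2\,dc-3\,da),$$
which is non-degenerate for $c\ne0$.

A conformal structure is determined by five null planes at each point. The condition that a null surface be totally geodesic determines the value of $\omega$ on its null direction, in terms of the 1-jet of $h$ and the 2-jet of the surface. Since the null surfaces converge, the rescaled Einstein-Weyl structures therefore converge on $\{c\neq0\}$. The limit is an Einstein-Weyl structure with conformal class $[h_0]$ and Faraday curvature $F_0=\lim\delta_\lambda^*F$.

The metric $h_0$ is the product of a line and a surface whose curvature is a non-zero multiple of $c^{-3}$. As this is not constant, $h_0$ is not conformally flat, and hence neither is $h$. Moreover $F_0\neq0$, since a 3-dimensional Einstein-Weyl structure with vanishing Faraday curvature is locally Einstein, and so conformally flat. The family \eqref{model} is invariant under translations of $a,b$ and under all $\delta_\lambda$, $\lambda\in\CC^*$. Hence so is $F_0$, and this forces $F_0=\kappa\,c^{-2}da\wedge dc$ with $\kappa\ne0$.

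The convergence of $\delta_\lambda^*F$ means that the Laurent expansion of $F$ has no term of negative weight. The forms $da\wedge dc$, $db\wedge dc$ and $da\wedge db$ have weights $4,5$ and $5$. So on the transversal $\{a=b=0\}$, their coefficients in $F$ have poles of order at most two, and the first has a pole of order exactly two. Since $f$ is a generic point of the divisor, the theorem follows.
\end{proof}

\section{The ends of null geodesics}\label{s:ends}
In this section and the next we assume $k=4$. So {\em on any member of $M$, a non-zero $J_w$ has exactly two zeros}.

\subsection{Zeros of normal variations}\label{ss:zeros}
Let $U\to M$ be the universal curve. Sending $(C,t)$ to the point $f(t)$ with the tangent direction there, we obtain a map $\tau:U\to\PT$. It is a submersion, because sections of $\ms O(2)$ have arbitrary 1-jets. The smooth curve $Z_{p,v}=\tau^{-1}(p,v)$, which may be disconnected, is a {\em null geodesic}. Its {\em ends} are the points added in its smooth compactification. We always take $(p,v)$ generic, meaning outside a closed nowhere dense subset which will be enlarged finitely many times.

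Take a smooth compactification of $U$ to which $\tau$ and the map to the space of pointed stable maps extend. By generic smoothness, the ends are transversal intersections of a smooth fiber of $\tau$ with boundary divisors. We apply stable reduction at the generic points of these divisors. Then each end is described by a family of one-pointed stable maps over $T\times D$, where $T\subset\PT$ is a small polydisk centered at $(p,v)$ and $D$ is a disk with coordinate $\eps$. For $\eps\ne0$ the member over $(p',v',\eps)$ belongs to $Z_{p',v'}$, and a power of $\eps$ is a local coordinate at the end. For $\eps=0$ the member does not belong to $U$, and its dual graph is constant along $T$. We call the member over $(p,v,0)$ the {\em limit}. We write $D^*=D\setminus\{0\}$, and shrink $T$ and $D$ freely.

Let $\Gamma$ be a component of the limit on which the map is not constant. Contracting all other components of the domain, we obtain a $\CP_1$-bundle over $T\times D$ on which $f$ is meromorphic. A node on $\Gamma$ is called a {\em bubble point} if the map is non-constant on the tree attached there. These are precisely the points of $\Gamma$ at which $f$ fails to be holomorphic on this bundle.

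\begin{lemma}\label{lemma:bubble}
Let $w$ be a vector field on $T$ with $J_w|_\Gamma\not\equiv0$. Then every bubble point of $\Gamma$ is a limit of zeros of $J_w$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Take a small disk $\Delta$ around the bubble point such that $J_w|_\Gamma$ has no zero on $\ptl\Delta$. The number of zeros of $J_w$ in $\Delta$ is constant on $T\times D^*$. Suppose it is zero. Then
$$\ptl_\eps f=\alpha\,\ptl_tf+\beta\,\ptl_wf,$$
where $\alpha,\beta$ are holomorphic on $\Delta\times T\times D^*$ and also near $\ptl\Delta\times T\times D$. By Cauchy's formula they extend to $\Delta\times T\times D$. So $f$ is constant along the holomorphic vector field $\ptl_\eps-\alpha\ptl_t-\beta w$, which is transversal to $\{\eps=0\}$. Hence $f$ is holomorphic at the bubble point, a contradiction.
\end{proof}

Next let $z$ be the marked point or a node of the limit, and let $K$ be the connected component of $f^{-1}(f(z))$ containing $z$. By the {\em branches at $z$} we mean the germs $B_1,\dots,B_r$ of non-contracted components at points of $K$. Let $s_j$ be a local coordinate on $B_j$, and $\gamma_j=\{|s_j|=\rho\}$ a small circle. On the nearby smooth curves, these circles bound a planar domain $\Omega$. If a holomorphic 1-form $J$ on $\Omega$ has no zero on the boundary, and $J/ds_j$ has winding number $o_j$ along $\gamma_j$, then the argument principle gives
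\begin{equation}\label{count}
\#\{\text{zeros of }J\text{ in }\Omega\}=\sum_{j=1}^r(o_j+2)-2.
\end{equation}
We apply this to $J_w$ by trivializing $K_S$ near $f(z)$.

\begin{lemma}\label{lemma:count}
Suppose that the map $T\to S$ given by the image of $z$ is a submersion. Let $\mu_j$ be the multiplicity of the map on $B_j$. Then for generic $w$, the section $J_w$ is non-zero on every branch and has exactly $\sum(\mu_j+1)-2$ zeros in $\Omega$. In particular, $\sum(\mu_j+1)\le4$.
\end{lemma}

\begin{proof}
The center of $B_j$ is mapped to $f(z)$ all along $T$, so $\ptl_wf$ is a generic vector there. Hence $J_w|_{B_j}$ vanishes to order $\mu_j-1$, and we apply \eqref{count}.
\end{proof}

\subsection{The four types of ends}
\begin{theorem}\label{thm:ends}
For generic $(p,v)$, every end of $Z_{p,v}$ is of one of the following types.
\begin{itemize}
\item {\em Regular:} the limit is an immersion near the marked point.
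\item {\em Cuspidal:} the limit belongs to $V\cusp$ and is ramified at the marked point.
\item {\em Nodal:} after forgetting the marked point, the limit consists of two immersed curves with trivial normal bundles, joined at $p$. Their directions at $p$ and $v$ are mutually distinct, and the marked point converges to the node.
\item {\em Double:} the component $\Gamma$ containing the marked point $t=0$ has a unique bubble point $t=\infty$, and
$$f|_\Gamma(t)=g(x_0+t^2,\,y_0).$$
Here $x_0,y_0$ are functions on $T$, and $g:\CP_1\times D_y\to S$ is a one-parameter family of rational curves $F_y$ over a disk $D_y$, which is locally biholomorphic on $\CC\times D_y$. The direction $v$ is not tangent to $F_{y_0}$.
\end{itemize}
\end{theorem}

The last two types are the ones which occur for the smooth quadric and the quadric cone respectively.

\begin{proof}
We begin with two remarks. A generic member of a dominant family of rational curves is free. So its anti-canonical degree is at least two, and if it equals two, then the curve is immersed with trivial normal bundle. The deformations of such a curve $F$ define a local biholomorphism $\CP_1\times D_y\to S$. Next, the limit is never a double covering of such an $F$, with irreducible or reducible domain. Indeed, its small deformations would lift to $\CP_1\times D_y$, and would be double coverings again.

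Suppose that the end is not regular, and apply Lemma \ref{lemma:count} to the marked point. There are at most two branches.

If there are two, then both are smooth and both zeros of $J_w$ lie in $\Omega$. By Lemma \ref{lemma:bubble}, the two components containing the branches have no further bubble points. Hence they are the only non-contracted components. Both move in dominant families, so both have degree two, and their branches at $p$ are leaves of two local foliations. If these were tangent at the generic point $p$, then they would coincide, and the limit would be a double covering. Since $v$ is generic, the end is nodal.

If there is one branch, then by stability the marked point $t=0$ lies on a non-contracted component $\Gamma$, and $\ptl_tf(0)=0$. Suppose that $\Gamma$ has no bubble point, so that the limit is irreducible. If it were not birational onto its image, it would be a double covering as above. So the end is cuspidal.

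Finally suppose that $\Gamma$ has a bubble point. Every $J_w|_\Gamma$ vanishes at $t=0$. By Lemma \ref{lemma:bubble} the bubble point is unique, and we put it at $t=\infty$. By the same lemma, a non-zero $J_w|_\Gamma$ has a simple zero at $t=0$ and no other zero in $\CC$. Hence all the $J_w|_\Gamma$ are proportional. This means that the image of $\Gamma$ moves in a one-parameter family $F_y$. Let $g$ be its simultaneous normalization, and let $\phi:\Gamma\to\CP_1$ be the induced covering, of degree $e$.

The generic point $p$ is a smooth point of $F_{y_0}$, so $\phi$ is ramified at $t=0$. As $J_w|_\Gamma$ vanishes on the ramification divisor of $\phi$, we have $2e-2\le1+(e-1)$. So $e=2$, and $\phi$ is also ramified at $\infty$. There are at least two branches at the bubble point, one of multiplicity at least two. By Lemma \ref{lemma:count}, the images of the bubble point do not sweep out $S$. So $\phi(\infty)$ depends only on $y$, and we may assume $\phi(t)=x_0+t^2$. Since $J_w|_\Gamma/t$ has no zero in $\CC$, the Jacobian of $g$ does not vanish on $\CC\times D_y$. The last assertion holds since $v$ is generic.
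\end{proof}

\subsection{Structure of a double end}
We have no control over the tree attached at the bubble point of a double end. The next proposition describes the complement of this tree, and that will be enough. We restrict the family to $\{(p,v)\}\times D$ and normalize $x_0=y_0=0$ there.

\begin{proposition}\label{prop:double}
For a double end and $\eps\ne0$, the domain of $f$ is a union of two disks with the following properties.
\begin{itemize}
\item The {\em inner disk} $\{|y|<r\}$ has $y=0$ as the marked point, and is mapped by
$$y\longmapsto g\big(\eps^{-N}P(y,\eps),\,y\big).$$
Here $N$ is a positive integer, $P$ is holomorphic on $\{|y|<r\}\times D$, and $P(y,0)/y^2$ is holomorphic and nowhere zero.
\item The {\em outer disk} $\Delta$ is independent of $\eps$, and $f:\Delta\times D^*\to S$ is holomorphic.
\item The two disks are glued along collars by a function $y=Y(s,\eps)$, $s\in\Delta$, which is holomorphic and injective in $s$ also at $\eps=0$.
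\end{itemize}
\end{proposition}

\begin{proof}
First we choose a convenient model of $S$. The curve $\sigma=\{x=\infty\}$ is algebraic, so it defines a divisorial valuation of $\CC(S)$. After blowing up $S$, we may assume that $g$ maps $\sigma$ onto an open part of a curve $E$. Generic members of $M$ avoid the centers, so we still have $k=4$ and a double end. At a generic point of $\sigma$, there are coordinates $(z,y')$ on the source and $(u,y')$ on the target in which $g$ is $u=z^m$. Here $E=\{u=0\}$, the function $zx$ is a unit, and $y'=y$ on $\sigma$.

Next we locate the zeros of $J_\eps:=J_{\ptl/\ptl\eps}$. On any disk $|t|\le R$, the map $f$ lifts through $g$ for small $\eps$ to
$$X=x_0+t^2+O(\eps),\qquad Y=y_0+\eps^nY_n(t)+O(\eps^{n+1}).$$
Here $Y_n$ is a non-zero entire function, and $Y_n(0)=0$ because the image of the marked point is independent of $\eps$. Let $w$ be a vector field on $T$ with $\ptl_wy_0=1$. For any constant $\kappa$,
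$$J_\eps-\kappa n\eps^{n-1}J_w=n\eps^{n-1}\big(2t\,(Y_n(t)-\kappa)+O(\eps)\big)dt.$$
By Hurwitz's theorem, $Y_n-\kappa$ has at most one zero. So $Y_n$ is injective, and hence $Y_n=ct$ with $c\ne0$. Thus {\em both zeros of $J_\eps$ converge to $t=0$}, and $J_\eps/J_w\sim nc\,\eps^{n-1}t$ on the circle $|t|=R$.

Now let $B_1\subset\Gamma,B_2,\dots,B_l$, $l\ge2$, be the branches at the bubble point, and let $\Omega$ be the associated planar domain. Let $\nu_j$ and $o_j$ be the winding numbers of $u\circ f$ and $J_\eps/ds_j$ along $\gamma_j$. Then $\nu:=\sum\nu_j\ge0$ is the number of zeros of $u\circ f$ in $\Omega$, and $\sum(o_j+2)=2$ by \eqref{count}. We estimate each term.
\begin{itemize}
\item On $B_1$, with $s_1=1/t$, we have $\nu_1=2m$, and $J_w$ has order $2m-1$. By the above asymptotics, $o_1+2=\nu_1$.
\item Suppose that $B_j$ is mapped into $E$, with local degree $e_j$. Near $\gamma_j$ we have $u=\eps^d\xi(s_j)+O(\eps^{d+1})$ with $d\ge1$, and $\xi\ne0$ for a suitable radius $\rho$. The leading term of $J_\eps$ is $-d\,\eps^{d-1}\xi\,dy'$. So $o_j+2=\nu_j+e_j+1$.
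\item Suppose that $j\ne1$ and that $B_j$ is not mapped into $E$. Then $\nu_j\ge1$ is its order of contact with $E$, which we may assume constant along $T$. Since $\ptl_wy'=1$ at its center, $J_w|_{B_j}$ has order $\nu_j-1$. The function $J_w/J_\eps$ is holomorphic on the disk which is bounded by $\gamma_j$ and lies outside $\Omega$. So $o_j\ge\nu_j-1$, that is, $o_j+2\ge\nu_j+1$.
\end{itemize}
If there are $l'$ branches of the third kind, we obtain
$$2\ \ge\ \nu+l'+\sum_{f(B_j)\subset E}(e_j+1).$$
If no branch were mapped into $E$, we would have $\nu\ge2m+1$, which is impossible. Hence $l=2$ and $\nu=0$, and $B_2$ is mapped isomorphically into $E$. We take $s=s_2=y'$ as its coordinate.

Thus $\Omega$ is an annulus on which $u\circ f$ has no zero and has winding number $2m$. So $u^{1/m}$ is single-valued on $\Omega$, and the lift $(X,Y)$ extends holomorphically to the disk $\{|t|\le1/\rho\}\cup\Omega$. Near its boundary $\gamma_2$, we have $z=\eps^N\cdot(\text{unit})$ with $N=d/m$. This is an integer, since the lift is single-valued in $\eps$. Hence, near $\gamma_2$, the function $Y$ is holomorphic at $\eps=0$ and $Y(s,0)=s$. By the argument principle $Y$ is injective on the whole disk.

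We can therefore write $X=\eps^{-N}P(Y,\eps)$. Near $|y|=\rho$, the function $P$ is holomorphic and non-zero also at $\eps=0$. So it extends across $\eps=0$ on the whole disk. The function $X$ has exactly two zeros, and they converge to $t=0$. Hence $P(y,0)/y^2$ is holomorphic and nowhere zero. Finally, we take $r$ slightly smaller than $\rho$. For $\Delta$ we take the complement of a still smaller disk in the component containing $B_2$, using the $\CP_1$-bundle associated with that component. The conclusions are preserved by blowing down to the original surface.
\end{proof}

\section{Deformation of null geodesics}\label{s:def}
Put $U_2=U\times_MU$, and regard $U$ as its diagonal. The evaluation map $\ev:U_2\to S\times S$ is a submersion off the diagonal. For $p\ne q$, the smooth curve $G_{p,q}=\ev^{-1}(p,q)$ is a non-null geodesic, possibly disconnected.

Fix a generic $(p,v)$ and an embedded holomorphic arc $q_\eta$, $\eta\in D$, with $q_0=p$ and direction $v$. We write $Z=Z_{p,v}$ and $G_\eta=G_{p,q_\eta}$. Take coordinates on $S$ in which $q_\eta=(\eta,0)$. A smooth branch through $p$ with direction close to $v$ is the graph of a function $\varphi$. It passes through $q_\eta$ if and only if
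\begin{equation}\label{chord}
\varphi(\eta)/\eta=0.
\end{equation}
At $\eta=0$ the left-hand side is the slope at $p$. Since $\tau$ is a submersion, it follows that near each point of $Z$, the curves $Z$ and $G_\eta$ ($\eta\ne0$) form a smooth family over $D$.

\subsection{Deformation of the ends}
\begin{lemma}\label{lemma:def}
For each non-cuspidal end of $Z$, there are an open set $O\subset D\times D$ with $O\cap\{\eta=0\}=D^*\times\{0\}$, and a holomorphic map $\Phi:O\to U_2$, such that
\begin{itemize}
\item $\ev(\Phi(\eps,\eta))=(p,q_\eta)$, and $\Phi(\,\cdot\,,0)$ is a finite covering of a punctured neighborhood of the end in $Z$;
\item $\Phi(\eps,\eta)$ leaves every compact subset of $U_2$ when $(\eps,\eta)$ tends to a point of $(D\times D)\setminus O$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that the end is regular. In the family over $T\times D$, the branch at the marked point is smooth even for $\eps=0$, and its slope is a coordinate on $T$. Keeping $p$ fixed, we solve \eqref{chord} for the slope as a function of $(\eps,\eta)$. We then take $O=D^*\times D$.

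Suppose next that the end is nodal. The limit is an immersion of a nodal curve, whose normal bundle $\ms N$ has degree one on each component. So its deformation space is smooth and 3-dimensional, and sections of $\ms N$ correspond bijectively to their 1-jets at the node. Let $H=0$ be the equation of the deformed curve near the node. Then the value of $H$ and its two first derivatives at $p$ are coordinates on the deformation space. Let $\ptl_2$ be the derivative in the second coordinate on $S$. The equations
$$H(p)=0,\qquad \big(H(q_\eta)-H(p)\big)/\eta=0,\qquad\ptl_2H(p)=\eps$$
define a family of stable maps over $D\times D$. The branches of a reducible deformation are not tangent to $v$. So for $\eta=0$ and $\eps\ne0$ the member is irreducible, and these members form the given end. We take for $O$ the set where the member belongs to $M$.

Suppose finally that the end is double. We use Proposition \ref{prop:double} to construct surfaces in which the curves do not degenerate. For $\eps\in D$, glue $\{|y|<r\}\times\CC$, with coordinates $(y,\xi)$, to $\Delta\times\{|\theta-1|<\delta\}$ by
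\begin{equation}\label{glue}
y=Y(s,\eps\theta),\qquad\xi=\theta^{-N}P\big(Y(s,\eps\theta),\eps\theta\big).
\end{equation}
For small $\delta$ this is biholomorphic onto its image over the collar, including at $\eps=0$. We obtain a holomorphic family of germs of surfaces $W_\eps$ along the smooth rational curves
$$L_\eps=\{\xi=P(y,\eps)\}\cup\{\theta=1\}.$$
For $\eps\ne0$, the maps
$$(y,\xi)\longmapsto g(\eps^{-N}\xi,y)\quad\text{and}\quad(s,\theta)\longmapsto f(s,\eps\theta)$$
agree under \eqref{glue}. They define a holomorphic map $W_\eps\to S$ on a neighborhood of $L_\eps$ whose size is independent of $\eps$.

Along $L_0$, the normal field $\ptl_\theta$ extends over the inner disk as $-NP(y,0)\ptl_\xi$, which has two zeros. So the normal bundle of $L_0$ is $\ms O(2)$. By Kodaira's stability theorem \cite{Kod63}, the curves near $L_0$ in the surfaces $W_\eps$ form a smooth family of relative dimension three over $D$. The inner part of such a curve is a graph $\xi=Q(y)$. Since a section of $\ms O(2)$ is determined by its 2-jet, $\eps$ and the 2-jet of $Q$ at $y=0$ are coordinates on this family.

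As $v$ is not tangent to $F_0$, we can write $q_\eta=g(y_\eta\lambda_\eta,\,y_\eta)$, where $y_\eta$ and $\lambda_\eta$ are holomorphic and $y_\eta$ has a simple zero at $\eta=0$. By the implicit function theorem, for small $(\eps,\eta)$ there is a unique curve in the family with
$$Q(0)=0,\qquad\frac{Q(y_\eta)-Q(0)}{y_\eta}=\eps^N\lambda_\eta,\qquad Q''(0)=\ptl_y^2P(0,\eps).$$
For $\eta=0$ it is $L_\eps$. For $\eps\ne0$ its image in $S$ passes through $p$ and $q_\eta$. Let $O\subset D^*\times D$ be the set where the resulting map to $S$ is an immersion. This set is connected, so we obtain a map $\Phi:O\to U_2$.

The second property needs proof only when $(\eps,\eta)\to(0,\eta_0)$. Then $Q$ converges to a non-constant function vanishing at $y=0$. So for each $x\in\CC$, the equation $Q(y)=\eps^Nx$ has a solution tending to $0$. Hence any limit of the image curves contains $F_0$. But with respect to an ample class, the degree of $F_0$ is at most half that of a member of $M$. So there is no limit in $M$.
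\end{proof}

\subsection{Connected components of nearby geodesics}
\begin{proposition}\label{prop:sep}
Suppose that $Z$ has no cuspidal end. Let $\zeta_\eta,\zeta'_\eta\in G_\eta$ converge in $U_2$ as $\eta\to0$, the first to a point of $Z$ and the second to a point off the diagonal. Then for small $\eta\ne0$, they belong to different connected components of $G_\eta$.
\end{proposition}

\begin{proof}
Choose $\Phi$ for each end, and a small $r>0$. Let $K\subset Z$ be the compact bordered surface obtained by removing the sets $\Phi(\{0<|\eps|<r/2\},0)$. We may assume that $\lim\zeta_\eta$ is in its interior. As the family is smooth along $K$, we can move $K$ by an isotopy to bordered surfaces $K_\eta\subset G_\eta$. For each end, let $O_\eta$ be the connected component of $\{\eps:|\eps|\le r,\ (\eps,\eta)\in O\}$ containing the circle $|\eps|=r$. Put
$$G'_\eta=K_\eta\cup\bigcup_{\text{ends}}\Phi(O_\eta,\eta).$$

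By the second property in Lemma \ref{lemma:def}, $G'_\eta$ is closed in $G_\eta$. For small $\eta$ the maps $\Phi(\,\cdot\,,\eta)$ are non-constant on $O_\eta$, and hence open. They send the circle $|\eps|=r$ into the interior of $K_\eta$, and the images of the annuli $r/3<|\eps|<r$ cover $\ptl K_\eta$. So $G'_\eta$ is also open in $G_\eta$, and is a union of connected components. It contains $\zeta_\eta$. Again by the second property, any limit in $U_2$ of points of $G'_\eta$ as $\eta\to0$ lies on $Z$. So $\zeta'_\eta\notin G'_\eta$ for small $\eta$.
\end{proof}

\section{Conclusions}\label{s:conc}
\subsection{Separation of the nodes}
\begin{lemma}\label{lemma:node}
Suppose that $k=4$ and $V\cusp=\emptyset$. Let $(C,t_0)\in U$ be generic, and let $t_1,t_2$ be the two points over a node of $C$. Then $(C,t_1,t_0)$ and $(C,t_2,t_0)$ belong to different connected components of $G_{f(t_1),f(t_0)}$.
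\end{lemma}

\begin{proof}
Belonging to the same component of a fiber of $\ev$ is a constructible condition. Suppose that the lemma fails. Then there is an irreducible component of the variety of triples $(C,t_1,t_2)$ such that, for its generic point, the two points are in the same component for all but finitely many $t_0$.

Sections of $\ms O(2)$ take arbitrary values on the divisor $2t_1+t_2$. So the node and the direction of its first branch can be moved freely, and we can choose the triple so that $(p,v)=\tau(C,t_1)$ is generic. Since $V\cusp=\emptyset$, the null geodesic $Z_{p,v}$ has no cuspidal end. Now Proposition \ref{prop:sep}, applied to
$$q_\eta=f(t_1+\eta),\qquad\zeta_\eta=(C,t_1,t_1+\eta),\qquad\zeta'_\eta=(C,t_2,t_1+\eta),$$
gives a contradiction.
\end{proof}

We return to arbitrary $k\ge4$. Take a generic $C\in M$ with $k-2$ generic points on it. The members through their images form a curve. Let $G$ be its irreducible component through $C$, and $X\to G$ the universal curve. Let $\pi:Y\to S$ be the normalization of $S$ in the function field of $X$. The fiber of $X$ over $C$ gives a lift $\tilde f:\CP_1\to Y$ of $f$.

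\begin{proposition}\label{prop:cover}
If $V\cusp=\emptyset$, then $\tilde f$ is an embedding, and $\pi$ is \'etale along its image.
\end{proposition}

\begin{proof}
First let $k=4$, and let $p,q\in C$ be the two points. Let $S_p$ be the blowup of $S$ at $p$. Let $M_p$ be the irreducible component through $C$ of the family of members passing through $p$ exactly once. Their strict transforms form a complete 2-dimensional family of immersed curves with normal bundle $\ms O(1)$. So the map $U_p\to S_p$ from the universal curve over $M_p$ is a submersion. Factor it as
$$U_p\longrightarrow Y_p\longrightarrow S_p,$$
where $Y_p$ is the normalization of $S_p$ in the algebraic closure of $\CC(S)$ in $\CC(U_p)$. The second map is finite, and it has a local section through every point in the image of the first. Since $Y_p$ is normal, it is \'etale at these points.

The generic fibers of $U_p\to Y_p$ are irreducible. Since sections of $\ms O(2)$ take arbitrary values at three points, each node of $C$ sweeps out $S$ as $C$ moves in $M_p$. So by Lemma \ref{lemma:node}, the two points over a node have different images in $Y_p$. Therefore the lift of $C$ to $Y_p$ is a smooth rational curve with self-intersection number one.

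The lifts of the members of $G\cap M_p$ all pass through one point over $q$, since this curve is connected. As their intersection number is one, two of them meet nowhere else. Hence the rational map $X\dashrightarrow Y_p$ is birational, and $Y$ coincides with $Y_p$ over $S\setminus\{p\}$. It follows that $\tilde f$ separates all the nodes, and that $\pi$ is \'etale along its image except possibly over $p$. The definition of $Y$ is symmetric in $p$ and $q$, so $\pi$ is \'etale at that point as well. Finally, $\tilde f$ is an immersion because $f$ is.

If $k>4$, blow up $S$ at all but two of the $k-2$ points. The strict transform of $C$ lies in a complete family with $k=4$. Its cuspidal locus is empty, since a non-immersed member would project to a member of $V\cusp$. So the assertion holds away from the blown-up points, none of which is a node of $C$. Since $Y$ does not depend on which two points are retained, it holds everywhere.
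\end{proof}

\subsection{Families without cuspidal members}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $S$ be any smooth complex projective surface, and $V$ a complete family of rational curves on $S$ with $k\ge4$. Then the following are equivalent.
\begin{itemize}
\item[(a)] The cuspidal locus $V\cusp$ is empty.
\item[(b)] There are a finite covering $\pi:Y\to S$ by a normal surface and a smooth rational curve $\tilde C\subset Y$, such that $\pi$ is \'etale along $\tilde C$ and $\pi|_{\tilde C}$ is a member of $V$.
\end{itemize}
If these do not hold, then $V$ contains a divisor of curves with an ordinary cusp.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:cusp} and \ref{prop:cover}, it remains to show that (b) implies (a). The deformations of $\tilde C$ project to a dense subset of $V$. So any $f\in V$ is the image of a limit cycle $C'$ of these deformations. Since $\pi$ is finite, $C'$ is irreducible and reduced, and is mapped birationally onto the image of $f$.

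By purity, the locus $R\subset Y$ where $\pi$ is not \'etale is a curve or is empty. We use Mumford's intersection numbers on the normal surface $Y$. Since $C'\cdot\tilde C=k-2>0$ and $R\cap\tilde C=\emptyset$, the curve $C'$ is not contained in $R$. Since $R\cdot C'=R\cdot\tilde C=0$, it is disjoint from $R$. So $Y$ is smooth and $\pi$ is \'etale along $C'$. By adjunction $C'$ has arithmetic genus zero, and hence is smooth. Therefore $f$ is an immersion.
\end{proof}

For minitwistor spaces, the theorem and the computation of Section \ref{s:cl} give the following.

\begin{corollary}\label{cor:EW}
Let $S$ be a compact minitwistor space of any genus, and $V$ a complete family on $S$ with $k=4$. Then the following are equivalent.
\begin{itemize}
\item[(i)] The cuspidal locus is empty.
\item[(ii)] There are a smooth quadric or a quadric cone $Q\subset\CP_3$ and a rational map $Q\dashrightarrow S$, \'etale outside a finite set, which sends generic hyperplane sections to members of $V$.
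\item[(iii)] The Einstein-Weyl structure on $M$ is locally that of a metric of constant curvature.
\item[(iv)] The Faraday curvature of $M$ vanishes.
\item[(v)] $M$ is conformally flat.
\end{itemize}
\end{corollary}

\begin{proof}
Assume (i), and take $Y$ and $\tilde C$ as in Theorem \ref{thm:main}. Since $\tilde C^2=2$, a resolution of $Y$ is a rational surface. On it, $|\tilde C|$ is a free 3-dimensional system whose restriction to $\tilde C$ is $|\ms O(2)|$. So it defines a birational morphism onto a quadric $Q$, which is an isomorphism near $\tilde C$. The resulting map $Q\dashrightarrow S$ is \'etale along a hyperplane section, and hence outside a finite set. This proves (ii).

If (ii) holds, then an open part of $M$ is locally isomorphic to the Einstein-Weyl space of $Q$, which is hyperbolic or Euclidean space \cite{Hi82}. As $M$ is connected, (iii) follows. Clearly (iii) implies (iv) and (v), and each of these implies (i) by Theorem \ref{thm:pole}.
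\end{proof}

In particular, the two kinds of Segre surfaces without cuspidal sections found in \cite{HM21} are exactly those whose Einstein-Weyl spaces have constant curvature.

\section{Explicit examples in higher genus}\label{s:ex}
In both examples we use several pairs of functions, each of which generates the field $\CC(x,y)$. We let $S$ be any smooth projective model which dominates the projective planes having these pairs as affine coordinates.

\subsection{Coverings which are not Galois}
A quotient of a quadric by a finite group acting freely outside a finite set satisfies (ii) of Corollary \ref{cor:EW}. Cyclic quotients of this kind are studied in \cite{H26}. We show that there are other examples.

Let $P$ be a polynomial of degree $d\ge3$ with simple critical points and distinct critical values. Consider the rational map on $Q=\CP_1\times\CP_1$ given by
$$(t,w)\longmapsto(x,y)=\big(P(t),\,wP'(t)\big).$$
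It is \'etale off the curves $\{t=r\}$ with $P'(r)=0$, $\{t=\infty\}$ and $\{w=\infty\}$. At generic points of these curves, the pairs
$$\Big(y,\ \frac{x-P(r)}{y^2}\Big),\qquad\Big(\frac yx,\ \frac{x^{d-1}}{y^d}\Big),\qquad\Big(x,\ \frac1y\Big)$$
respectively pull back to local coordinates on $Q$. Take $S$ for these pairs and $(x,y)$. Then $Q\dashrightarrow S$ is \'etale outside a finite set. So the images of $(1,1)$-curves make $S$ a minitwistor space with empty cuspidal locus. The covering has degree $d$, and its monodromy group is the full symmetric group. So it is not Galois.

\subsection{Reducible cuspidal loci}
The curves used here are familiar from the dispersionless KP hierarchy \cite{Kr92}.

\begin{theorem}\label{thm:red}
For every integer $q\ge4$ prime to $3$, there is a compact minitwistor space of genus $g=q-1$, with a 3-dimensional complete family $V$ whose cuspidal locus has at least $\lceil g/3\rceil$ irreducible components.
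\end{theorem}

\begin{proof}
For $(\alpha,\beta,\gamma)\in\CC^3$, consider the curve
\begin{equation}\label{3q}
x=t^3+\alpha t+\beta,\qquad y=\gamma+\big[x^{q/3}\big]_+,
\end{equation}
where $[\ ]_+$ is the polynomial part of the expansion $x^{q/3}=t^q+\cdots$ at $t=\infty$. As the degrees are coprime, the map is birational onto its image, and different parameters give different curves. Choose integers $i,j$ with $3i+qj=-1$, and put
$$z=x^iy^j,\qquad\zeta=\big(1-x^q/y^3\big)z^{-q}.$$
These generate $\CC(x,y)$. Since $y=x^{q/3}+\gamma+O(t^{-1})$, we have
$$z=t^{-1}+O(t^{-2}),\qquad\zeta=3\gamma+O(t^{-1}).$$
Take $S$ for the pairs $(x,y)$ and $(z,\zeta)$. For any $\alpha,\beta$ and generic $\gamma$, the curve avoids the finitely many points of the two affine charts which are blown up. The section $J_{\ptl/\ptl\gamma}$ equals $(3t^2+\alpha)dt$ on $\CC$ and does not vanish at $t=\infty$. So $k=4$, and the curves \eqref{3q} are dense in a complete family $V$. The number of nodes of a generic member is the codimension of $\CC[x,y]$ in $\CC[t]$. This is the number $q-1$ of gaps of the semigroup generated by $3$ and $q$.

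The ramification points are defined by
$$\alpha=-3t^2,\qquad\Psi(t,\beta):=\ptl_ty\big|_{\alpha=-3t^2}=0.$$
The polynomial $\Psi$ is non-zero, since a generic member is an immersion. It is homogeneous of degree $q-1$ when $t$ and $\beta$ have weights $1$ and $3$. So, up to a constant,
$$\Psi=t^e\prod_{l=1}^n(\beta-\lambda_lt^3),\qquad e+3n=q-1.$$
As $\gamma$ is free, each irreducible factor gives a 2-dimensional family of non-immersed curves, and hence a component of $V\cusp$. At a generic point of such a component $V$ is smooth, so the injective parameters $\alpha,\beta,\gamma$ are local coordinates on $V$. By Proposition \ref{prop:cusp}, the ramification locus there is reduced and maps isomorphically to $V\cusp$. So $\Psi$ has no multiple factor, and different factors give different components. Hence $e\le1$, and the number of factors is $n+e=\lceil(q-1)/3\rceil$.
\end{proof}

For example, if $q=5$, then $\Psi=\frac53\,t\,(2\beta-3t^3)$. In this minitwistor space of genus four, the two families $\alpha=0$ and $(\alpha,\beta)=(-3t^2,\frac32t^3)$ are different components of the cuspidal locus.

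\end{document}
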